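\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Mel}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Euclidean Correlation Functions in Holographic QCD:\\
       An Exact Match to the Instanton Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study euclidean two-point functions in the Katz--Schwartz model of
the $U(1)_A$ anomaly. The model is known to resemble instanton
calculations in channels dominated by the topological charge or by quark
zero modes. We show that the agreement extends to the non-zero modes and
is exact. Once the anomaly term is allowed to act on the chiral
background, the term of first order in the anomaly coupling equals the
complete single-instanton correlator of flavor-diagonal axial currents.
This holds at leading order in the quark masses and in $\alpha_s$, for
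every momentum and every instanton size distribution. A gauge kinetic
function, whose one coefficient is fixed by the free quark loop, extends
the identity to all vector and axial currents and to arbitrary mass
ratios. To all orders in the anomaly coupling we prove euclidean
positivity and two-sided bounds on the topological susceptibility. The
bounds give the Leutwyler--Smilga relation with an explicit error.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

The AdS/CFT correspondence \cite{Maldacena} has led to five-dimensional
models of QCD in which the extra coordinate measures a distance scale.
Some of these models descend from brane constructions \cite{SS}. Others
are assembled from the symmetries and the short distance behavior of QCD
\cite{EKSS,DP}. The same geometry arises in semiclassical gauge theory.
The position and size of an instanton are coordinates on $AdS_5$, and
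its topological charge density and zero mode density are
bulk-to-boundary propagators \cite{BGKR,Dorey}. In maximally
supersymmetric Yang--Mills theory this observation has been developed
in detail, also for correlators that involve non-zero modes
\cite{GK,BBTW}. In QCD the connection has remained largely qualitative
\cite{Shuryak,Bechi}.

Katz and Schwartz \cite{KS} added an anomaly term to the hard wall model
and noticed that its contribution to the topological charge correlator
has the single-instanton form. Sch\"afer \cite{Schafer} computed
coordinate space correlators in this model and found the same similarity
in the pseudoscalar meson channel. He verified euclidean positivity and
the low energy theorem for the topological susceptibility $\chi$ in
numerical examples. He also observed that the instanton contribution to
the vector correlator, which involves non-zero modes, has no counterpart
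in the model. Later work has obtained the quark mass dependence of $\chi$
in models with a St\"uckelberg coupling \cite{Arean,GN,Csaki} and the
pole expansion of the topological charge correlator in the pure gauge
theory \cite{KNR}. A soft wall model with a determinant term in the
background equations was recently solved numerically \cite{LWF}. To our
knowledge, none of these models has been shown to reproduce the
single-instanton current correlators of Refs.~\cite{AG,DS,NP}.

In this work we show that these correlators are tree-level amplitudes
in $AdS_5$. For flavor-diagonal axial currents, which are the ones
relevant to the $U(1)_A$ problem, no new interaction is needed. The
effect comes from the response of the chiral background to the anomaly
term, which was left out in \cite{KS,Schafer}. The remaining currents
require a gauge kinetic function that introduces no free parameter. The
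resulting model agrees with the dilute instanton gas in all two-point
functions of vector, axialvector, scalar, pseudoscalar and topological
charge operators (Secs.~\ref{sec_va} and \ref{sec_ps}). We then go beyond
first order, and replace the numerical checks of positivity and of the
low energy theorem by proofs that hold for any strength of the anomaly
term (Secs.~\ref{sec_ps} and \ref{sec_top}).

\section{Holographic model}
\label{sec_model}

We couple euclidean QCD to flavor gauge fields $A_{L,R}=V\pm A$, a
complex mass matrix $M(x)$, and an angle $\theta(x)$. The angle
multiplies $iq(x)$, where $q$ is the topological charge density, and its
sign is chosen so that $\theta-\arg\det M$ is chirally invariant.
Correlation functions are derivatives of $\Gamma=-\log Z$ at
$M={\rm diag}(m_i)$, with $m_i>0$ and $i=1,\ldots,N_f$. In the
holographic model $\Gamma$ is the classical value of
\begin{align}
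\label{action}
S=\int d^4x\,dz\,\sqrt g\,\Big\{
 &\frac{1}{4g_5^2}\Tr\big(F_L^2+F_R^2\big)
 +\N\,\Tr\big(|DX|^2-3|X|^2\big) \nonumber\\
 &+\frac{c^2}{2}\big(\partial a-\Tr(A_L-A_R)\big)^2
 -\kappa(z)\big(e^{-ia}\det X+{\rm c.c.}\big)\Big\},
\end{align}
where $DX=\partial X-iA_LX+iXA_R$. The metric is
$ds^2=(dz^2+dx^2)/z^2$ with $\epsilon\le z\le z_m$. At $z=\epsilon\to0$
we set $X=zM$ and $a=\theta$, and the gauge fields equal their sources.
Gauge fields and phases obey Neumann conditions at the wall $z_m$. This
is the model of Ref.~\cite{KS}, with rescaled fields and with the modulus
of the gluonic scalar frozen. We allow $\kappa\ge0$ to depend on $z$.
The free vector, scalar and glueball correlators fix
\cite{EKSS,CCW,KS}
\begin{equation}
g_5^2=\frac{12\pi^2}{N_c},\qquad \N=\frac{N_c}{8\pi^2},\qquad
c=\frac{\alpha_s}{2\pi^2}\quad(N_c=3).
\end{equation}

The background is $X={\rm diag}(v_i(z))$ with $v_i>0$. We keep the
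determinant in its equation of motion, as is done in studies of the
chiral transition \cite{Chelabi,LWF}. Define
\begin{equation}
\label{def_n}
n(z)=\frac{2\kappa}{z^5}\prod_i v_i,\qquad
\sigma_i(z)=2\N\,\frac{zv_i'-v_i}{z^3},
\end{equation}
where a prime denotes $\partial_z$. The equation of motion
$2\N[(v_i'/z^3)'+3v_i/z^5]=-n/v_i$ is equivalent to
\begin{equation}
\label{bg}
\Big(\frac{v_i}{z}\Big)'=\frac{z\,\sigma_i(z)}{2\N},\qquad
\sigma_i'(z)=-\frac{z\,n}{v_i}.
\end{equation}
The quark condensate is
$-\langle\bar\psi_i\psi_i\rangle=\sigma_i(0)\equiv\sigma_i$. As in
\cite{EKSS,Schafer}, we regard the value of the background at the wall
as a parameter. Near the boundary
$v_i/z\simeq m_i+2\pi^2\sigma_iz^2/N_c$. This is the effective quark mass
of Ref.~\cite{SVZ2} for an instanton of size $z$.

The Maxwell term in equ.~(\ref{action}) is
$\sum_{ij}(|F_V^{ij}|^2+|F_A^{ij}|^2)/(2g_5^2)$. We multiply
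$|F_V^{ij}|^2$ by a background function $h_+^{ij}(z)$ and
$|F_A^{ij}|^2$ by $h_-^{ij}(z)$, where
\begin{equation}
\label{def_h}
h_\pm=U_\pm^{-2},\qquad
(z\partial_z)^2U_\pm=\N g_5^2\,(v_i\pm v_j)^2\,U_\pm,\qquad U_\pm(0)=1 .
\end{equation}
This preserves gauge invariance of the quadratic action, which is all
that we shall use. Since $h_-=1$ for $v_i=v_j$, the flavor-diagonal axial
sector is that of Ref.~\cite{KS}. Separate backgrounds for vector and
axial fields were used in \cite{HRS} to fit power corrections. Here they
are determined by $X$. The form of equ.~(\ref{def_h}) is an ansatz, chosen
with the vector channel of Sec.~\ref{sec_va} in view. We will see
shortly that its coefficient is fixed by perturbation theory.

For transverse sources with momentum $p$, $p^2=Q^2$, we write
\begin{equation}
\Gamma=\frac12\sum_{ij}\int\frac{d^4p}{(2\pi)^4}
 \Big(\Pi_V^{ij}\,|V_\perp^{ij}|^2+\Pi_A^{ij}\,|A_\perp^{ij}|^2\Big).
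\end{equation}
The free massless quark loop gives
$\Pi_{V,A}=-(N_c/12\pi^2)\,Q^2\log Q^2$. In the model
\begin{equation}
\label{pi_min}
\Pi_{V,A}=\min_{f(\epsilon)=1}\int dz\,\Big[
 \frac{2h_\pm}{g_5^2\,z}\big(f'^2+Q^2f^2\big)
 +\frac{2\N(v_i\mp v_j)^2}{z^3}\,f^2\Big].
\end{equation}
Upper signs refer to $V$. In the singlet axial channel the integrand
contains a further positive mass term, proportional to
$c^2|\Tr A_\perp|^2/z^3$, which is of order $\alpha_s^2$. For degenerate
quarks the axial field has the bulk mass squared $6v^2$. In the vector
channel $Y=f'/(zU_+)$ satisfies $(z\partial_z)^2Y=(Q^2z^2+6v^2)Y$, so
equ.~(\ref{def_h}) gives the same mass to the two-form dual to $V$.

We now take $z_m\to\infty$ and introduce the bulk-to-boundary propagators
\begin{equation}
f_1(t)=tK_1(t),\qquad f_2(t)=\tfrac12t^2K_2(t),\qquad t=Qz .
\end{equation}
For $v_i=0$ the minimum in equ.~(\ref{pi_min}) is at $f=f_1$. The first
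variation of the minimum is the variation of the integrand evaluated on
$f_1$. The term with $\delta h_\pm$ can be simplified using
\begin{equation}
\frac{f_1'^2+Q^2f_1^2}{z}=Q^4z\,(K_0^2+K_1^2)
 =\frac{Q^2}{2z}\,(z\partial_z)^2K_0^2 .
\end{equation}
We integrate by parts twice. There are no boundary terms, because
$\delta h_\pm=O(z^2)$ at small $z$ and $K_0$ decays at large $z$. To
lowest order equ.~(\ref{def_h}) gives
$(z\partial_z)^2\delta h_\pm=-2\N g_5^2\,\delta[(v_i\pm v_j)^2]$, so that
\begin{equation}
\label{master}
\delta\Pi_{V,A}=2\N Q^2\int_0^\infty\frac{dz}{z}\Big\{
 \delta\big[(v_i\mp v_j)^2\big]K_1^2(Qz)
 -\delta\big[(v_i\pm v_j)^2\big]K_0^2(Qz)\Big\}.
\end{equation}
For $v_i=v_j=mz$ we find $\delta\Pi_V=-N_cm^2/(2\pi^2)$. This is the
$O(m^2)$ term of the free quark loop,
$-(N_c/2\pi^2)\,Q^2\int_0^1d\alpha\,\alpha(1-\alpha)
\log[m^2+\alpha(1-\alpha)Q^2]$. Any other coefficient in
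equ.~(\ref{def_h}) would spoil this agreement.

Equ.~(\ref{master}) also yields power corrections. For degenerate quarks,
$v=mz+\sigma z^3/(4\N)$, the condensate terms of lowest order in $m$ are
\begin{equation}
\label{ope}
\delta\Pi_V=-\frac{4m\sigma}{3Q^2}-\frac{8\sigma^2}{15\N Q^4},\qquad
\delta\Pi_A=\frac{8m\sigma}{3Q^2}+\frac{4\sigma^2}{5\N Q^4}.
\end{equation}
The term $-4m\sigma/Q^2$ in $\Pi_V-\Pi_A$ agrees with the operator
product expansion \cite{SVZ}, whereas $h_+=1$ gives only $2/3$ of it. The
ratio of the two $\sigma^2$ terms is $-2/3$. It is zero for $h_+=1$, and
$-7/11$ in QCD with factorized four-quark condensates \cite{SVZ}.

\section{Vector and axialvector correlation functions}
\label{sec_va}

The single-instanton term in the generating functional of QCD is
\cite{tHooft}
\begin{equation}
\label{gamma_inst}
\Gamma_I=-\sum_\pm\int d^4x_0\,\frac{d\rho}{\rho^5}\,d(\rho)
 \prod_i(m_i\rho)\;R_\pm .
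\end{equation}
The sum is over instantons and anti-instantons, and $d(\rho)$ is the size
distribution without the mass factors. The factor $R_\pm$ contains the
dependence on the sources. It is the phase $\exp(-i\int\theta q)$ times
the ratio of the quark determinants in the instanton field and in the
vacuum, normalized to one when the sources are absent. As in
\cite{AG,DS,NP}, we keep the leading order in $\alpha_s$ and in the quark
masses, at fixed mass ratios and fixed $Q>0$.

The main result of this paper is the following. {\em Set
$\kappa(z)=d(z)$ and $z_m=\infty$, and assume that the total instanton
density is finite. Expand the classical action around $v_i=m_iz$ to first
order in $\kappa$, and keep the leading order in $m_i$ and $\alpha_s$.
Then its part quadratic in the sources $V,A,M,\theta$ equals that of
$\Gamma_I$.} We treat transverse sources in this section and the others
in Sec.~\ref{sec_ps}.

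With $\kappa=d$, the function $n$ in equ.~(\ref{def_n}) is, to first
order, the density of instantons plus anti-instantons per unit size. We
integrate equ.~(\ref{bg}) with $\sigma_i(\infty)=0$, so that there is no
condensate other than the one generated by $\kappa$. This gives
\begin{equation}
\label{dv}
m_i\sigma_i(z)=\int_z^\infty d\rho\,n(\rho),\qquad
\delta v_i=\frac{z}{4\N m_i}\int_0^\infty d\rho\,n(\rho)\min(z,\rho)^2 .
\end{equation}
It follows that
\begin{equation}
\delta\big[(v_i\pm v_j)^2\big]=\frac{1\pm C}{\N}\,z^2
 \int d\rho\,n(\rho)\min(z,\rho)^2,\qquad
C=\frac12\Big(\frac{m_i}{m_j}+\frac{m_j}{m_i}\Big).
\end{equation}
At fixed $n$ this is of order $m^0$. The mass dependence of the minimizer
$f$ and of the unperturbed $h_\pm$ is therefore of higher order, and we
can use equ.~(\ref{master}). The constant $\N$ cancels, and
\begin{align}
\label{res_v}
\delta\Pi_V&=\int d\rho\,n(\rho)\,\big[(1-C)\,\I_1-(1+C)\,\I_0\big],\\
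\label{res_a}
\delta\Pi_A&=\int d\rho\,n(\rho)\,\big[(1+C)\,\I_1-(1-C)\,\I_0\big],
\end{align}
where
\begin{equation}
\label{def_I}
\I_\nu(Q,\rho)=2Q^2\int_0^\infty dz\,z\,\min(z,\rho)^2\,K_\nu^2(Qz).
\end{equation}

In QCD there are connected and disconnected quark loops. The expectation
value of a current in the field of an instanton is covariant under
rotations about $x_0$. It is therefore radial, hence a gradient, and
disconnected loops do not couple to transverse sources. The connected
loop is the sum of a term $\Pi^{nz}$ made of two non-zero mode
propagators and a term $\Pi^{zm}$ in which one quark is in the zero mode.
The second term enters the vector correlator with a plus sign and the
axialvector correlator with a minus sign. In
appendix~\ref{sec_app} we show that, after integration over $x_0$,
\begin{equation}
\label{inst_res}
\Pi^{nz}_{\mu\nu}=(\I_1-\I_0)\,\delta_{\mu\nu}
  +2\I_0\,\frac{p_\mu p_\nu}{Q^2},\qquad
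\Pi^{zm}_{\mu\nu}=-C\,(\I_0+\I_1)\,\delta_{\mu\nu}.
\end{equation}
The transverse parts of $\Pi^{nz}\pm\Pi^{zm}$ are the square brackets in
equs.~(\ref{res_v}) and (\ref{res_a}). This proves the result for
transverse sources.

For flavor-diagonal axial currents, or for degenerate quarks, we have
$C=1$ and
\begin{equation}
\label{axial}
\delta\Pi_A=4Q^2\int d\rho\,n(\rho)\int_0^\infty dz\,z\,
 \min(z,\rho)^2K_1^2(Qz).
\end{equation}
This does not involve equ.~(\ref{def_h}), and it is independent of $g_5$
and $\N$. The only input is the function $\kappa$, which is already fixed
by the topological charge correlator. The effect is absent from
\cite{KS,Schafer} because $\kappa$ enters the transverse equation of
motion only through $\delta v$.

In the vector channel the contribution of one instanton is $-2\I_0$ for
$C=1$. This is another form of the expression of Dubovikov and Smilga
\cite{DS} that is quoted in the appendix of \cite{Schafer}. For
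$Q\rho\to\infty$ the vector and axialvector terms approach $-4/(3Q^2)$
and $8/(3Q^2)$. These values agree with equ.~(\ref{ope}). They also agree
with the operator product expansion, because in the dilute gas
$\langle\alpha_sG^2/\pi\rangle=8m\sigma=8\int d\rho\,n$.

\section{Pseudoscalar correlation functions and positivity}
\label{sec_ps}

Both $\Gamma_I$ and the classical action are invariant under local chiral
rotations of the sources, to the order that we need. Longitudinal gauge
fields can thus be absorbed into $M(x)$ and $\theta(x)$, and these do not
mix with transverse sources. It remains to compare the two functionals
for $V=A=0$. This step uses only the known relation between instanton
profiles and bulk-to-boundary propagators \cite{BGKR,KS,Schafer}.

The term of first order in $\kappa$ is the anomaly vertex evaluated on
the solution for $\kappa=0$. The gauge fields induced by $X$ and $a$ are
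of order $m^2$ and $c^2$, and the running of $c$ is of higher order in
$\alpha_s$. At leading order, therefore,
\begin{equation}
X(x_0,z)=z\int d^4x\,\frac{2z^2\,M(x)}{\pi^2[z^2+(x-x_0)^2]^3},\qquad
a(x_0,z)=\int d^4x\,\frac{6z^4\,\theta(x)}{\pi^2[z^2+(x-x_0)^2]^4}.
\end{equation}
The two kernels are the zero mode density $|\psi_0|^2$ and the
topological charge density of an instanton of size $z$ at $x_0$. At
leading order in $M$, the quark determinant depends on $M$ only through
its matrix element in the zero mode. Hence $\prod_i(m_i\rho)R_\pm$ equals
$e^{-ia}\det X$ or its complex conjugate, evaluated at $z=\rho$, and
equ.~(\ref{gamma_inst}) is the anomaly vertex. This completes the proof
of the main result.

For example, take $M={\rm diag}(m_ie^{i\eta_i})$ and
$A^{ii}_\mu=\frac12\partial_\mu\varphi_i$. The quadratic term in either
theory is
\begin{align}
\label{spin0}
\frac12\int\!\frac{d^4p}{(2\pi)^4}\int d\rho\,n(\rho)\,\Big\{
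 &\Big|\Big(\theta-\sum_i\varphi_i\Big)f_2
  -\sum_i(\eta_i-\varphi_i)f_1\Big|^2 \nonumber\\
 &+(1-f_1^2)\sum_i|\eta_i-\varphi_i|^2\Big\},
\end{align}
with $f_{1,2}$ evaluated at $Q\rho$. The first line contains the
disconnected singlet axial correlator studied in \cite{SZ}, which is
proportional to $(f_2-f_1)^2$. The second line provides a check on
equ.~(\ref{inst_res}). It gives $4(1-f_1^2)/Q^2$ for the connected
longitudinal axial correlator, while equ.~(\ref{inst_res}) gives
$2(\I_0+\I_1)$. These are equal, since both vanish at $\rho=0$ and both
have the $\rho$ derivative $8Q\rho^2K_0(Q\rho)K_1(Q\rho)$.

The single-instanton terms by themselves violate euclidean positivity.
They make a positive contribution to $\langle q(x)q(0)\rangle$. In the
vector channel $\I_0\to\rho^2$ as $Q\to0$, which is a massless pole of
the wrong sign. We now show that the full classical correlators have no
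such defect. {\em For any $\kappa\ge0$, any background with $v_i>0$, and
$0<\epsilon<z_m<\infty$, the transverse currents and the pseudoscalar
operators have a positive semidefinite matrix of spectral functions.}
The coupling $c>0$ may depend on $z$.

In the gauge $A_z=0$ the quadratic action of the flavor-diagonal
pseudoscalar fields is $\frac12(S_0+Q^2S_1)$, with
\begin{align}
\label{S0}
S_0&=\int dz\,\Big[w_0\,a'^2+\sum_iw_i\,\eta_i'^2
  +n\Big(a-\sum_i\eta_i\Big)^2\Big],\\
S_1&=\int dz\,\Big[w_0\Big(a-\sum_i\varphi_i\Big)^2
  +\sum_iw_i(\eta_i-\varphi_i)^2+\sum_i\frac{\varphi_i'^2}{2g_5^2z}\Big].
\end{align}
Here $\eta_i$ and $\varphi_i$ denote the bulk fields, $w_0=c^2/z^3$ and
$w_i=2\N v_i^2/z^3$. For an off-diagonal pseudoscalar the forms are the
same, up to normalization, with a single pair $(\eta,\varphi)$, the
weights $(v_i+v_j)^2$ and $h_-$, and no $a$ or $n$. The transverse
action (\ref{pi_min}) also has the form $S_0+Q^2S_1$. In every case $S_0$
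and $S_1$ are non-negative and independent of $Q$.

Fix real boundary values and let $F(Q^2)$ be the minimum of $S_0+Q^2S_1$.
Then $-F$ is the correlator of the corresponding linear combination of
operators. Choose a unit of momentum, and let $\Phi$ be the minimizer at
$Q^2=1$. The configurations $\xi$ that vanish at $z=\epsilon$ form a
Hilbert space with squared norm $S_0+S_1$. On this space
$S_1[\xi]=\langle\xi,T\xi\rangle$ with $0\le T\le1$, and the bilinear
form of $S_1$ defines a vector $b$ by $S_1[\Phi,\xi]=\langle b,\xi\rangle$.
Since $\Phi$ is stationary at $Q^2=1$,
\begin{align}
(S_0+Q^2S_1)[\Phi+\xi]={}&F(1)+(Q^2-1)\big(S_1[\Phi]
 +2\langle b,\xi\rangle\big)\nonumber\\
 &+\big\langle\xi,\big(1+(Q^2-1)T\big)\xi\big\rangle .
\end{align}
We minimize over $\xi$ and apply the spectral theorem to $T$. The result
is
\begin{equation}
-F(Q^2)=-F(1)-(Q^2-1)S_1[\Phi]
 +(Q^2-1)^2\int_0^1\frac{d\mu(u)}{1-u+uQ^2},
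\end{equation}
where $\mu$ is a finite positive measure. This is a subtracted dispersion
relation with masses $m_u^2=(1-u)/u\ge0$ and spectral weight
$d\mu(u)/u^3$. An atom at $u=0$ contributes only a polynomial. At
euclidean separation $\tau>0$ the correlator is
\begin{equation}
\int_{u>0}\frac{d\mu(u)}{u^3}\,\frac{m_u}{4\pi^2\tau}K_1(m_u\tau)\;\ge\;0 .
\end{equation}
The boundary values were arbitrary, so the spectral matrix is positive
semidefinite. In particular $\langle q(x)q(0)\rangle\le0$ for $x\ne0$.
These inequalities hold for every $\epsilon$, and hence in any limit in
which the cutoff is removed. For a single bulk axion, positivity of the
residues is shown in \cite{KNR}.

\section{Topological susceptibility}
\label{sec_top}

The susceptibility is the correlator at $Q=0$,
\begin{equation}
\label{chi_min}
\chi=\min S_0,\qquad a(0)=1,\qquad\eta_i(0)=0 .
\end{equation}
We keep the wall at finite $z_m$ and assume that $\sigma_i(z_m)\ge0$.
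We also assume that $\kappa$ is continuous and positive for $z>0$, and
that $\kappa z^{N_f-7}$ and $z^3/c^2$ are integrable. The instanton
distribution satisfies the condition on $\kappa$, because up to
logarithms $d(\rho)\sim\rho^{(11N_c-2N_f)/3}$. The functions $n$, $1/w_0$
and $1/w_i$ are then integrable, and we can set $\epsilon=0$. No
counterterm is needed, in contrast to models with constant $\kappa$
\cite{Schafer,LWF}.

Define $\Delta_i=\sigma_i-\sigma_i(z_m)>0$ and
\begin{equation}
\frac1{\chi_0}=\sum_i\frac1{m_i\sigma_i},\qquad
b_{ij}=\int_0^{z_m}dz\,\frac{n\,z^2}{v_iv_j}.
\end{equation}
The Leutwyler--Smilga relation \cite{LS} states that $\chi\simeq\chi_0$
near the chiral limit. We will show that {\em for all quark masses and
to all orders in $\kappa$}
\begin{equation}
\label{bounds}
\frac{\chi_0}{1+\chi_0B_1}\;\le\;\chi\;\le\;\chi_0\,(1+\chi_0B_2),
\end{equation}
where
\begin{equation}
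B_1=\int_0^{z_m}\frac{z^3dz}{c^2}+\sum_i\frac{b_{ii}}{\Delta_i^2},\qquad
B_2=\sum_{i\ne j}\frac{b_{ij}}{\sigma_i\sigma_j}.
\end{equation}

Both bounds rely on the background equations. In terms of $y_i=m_iz/v_i$,
equ.~(\ref{bg}) reads
\begin{equation}
\label{y_eq}
w_i\,y_i'=-m_i\sigma_i(z),\qquad m_i\sigma_i'(z)=-n\,y_i,\qquad y_i(0)=1 .
\end{equation}
Thus $\sigma_i(z)$ is decreasing and non-negative, $0<y_i\le1$, and
\begin{equation}
\int dz\,\big(w_iy_i'^2+ny_i^2\big)
 =-\int dz\,\big(m_i\sigma_i(z)\,y_i\big)'\le m_i\sigma_i .
\end{equation}
For the upper bound we use the trial functions $a=1$ and
$\eta_i=\alpha_i(1-y_i)$ with $\alpha_i=\chi_0/(m_i\sigma_i)$. Since
$\sum_i\alpha_i=1$, we have $a-\sum_i\eta_i=\sum_i\alpha_iy_i$, and
\begin{equation}
\chi\le\sum_i\alpha_i^2m_i\sigma_i
 +\sum_{i\ne j}\alpha_i\alpha_jm_im_jb_{ij}=\chi_0+\chi_0^2B_2 .
\end{equation}

For the lower bound let $J(z)$ satisfy $J(0)=1$ and $J(z_m)=0$. For any
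admissible configuration, with $\omega=a-\sum_i\eta_i$, we have
$1=-\int dz\,(J'\omega+Ja'-J\sum_i\eta_i')$. The Cauchy--Schwarz
inequality then gives
\begin{equation}
\label{dual}
\frac1\chi\le\int dz\,\Big[\frac{J^2}{w_0}+\sum_i\frac{J^2}{w_i}
 +\frac{J'^2}{n}\Big].
\end{equation}
We choose $J=\min_iJ_i$ with
$J_i=[\sigma_i(z)-\sigma_i(z_m)]/\Delta_i$. Then $0\le J\le1$, and
$J^2\le J_i\le\sigma_i(z)/\sigma_i$ for every $i$. By equ.~(\ref{y_eq}),
\begin{equation}
\int dz\,\frac{J^2}{w_i}\le-\frac{1}{m_i\sigma_i}\int dz\,y_i'
 \le\frac1{m_i\sigma_i}.
\end{equation}
Moreover $J'^2\le\sum_iJ_i'^2=\sum_in^2z^2/(v_i\Delta_i)^2$ almost
everywhere. Inserting these estimates in equ.~(\ref{dual}) we obtain
$1/\chi\le1/\chi_0+B_1$, which completes the proof of
equ.~(\ref{bounds}).

Now let any subset of the masses go to zero, with $\kappa$, $c$ and $z_m$
fixed and with the $\sigma_i$ bounded above and away from zero. We check
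that $B_1$ and $B_2$ stay bounded. By equ.~(\ref{bg}), $v_i/z$ is
increasing and at most $m_i+\sigma_iz^2/(4\N)$. Therefore
$|\sigma_i'(z)|\le{\rm const}\cdot\kappa z^{N_f-5}$, and
$\sigma_i(z)\ge\sigma_i/2$ on an interval near $z=0$ that does not depend
on the masses. It follows that $v_i/z\ge{\rm const}\cdot z^2$ on
$(0,z_m]$. Hence $b_{ij}\le{\rm const}\int dz\,\kappa z^{N_f-7}$, and
$\Delta_i=2\int dz\,\kappa z^{N_f-5}\prod_{j\ne i}(v_j/z)$ is bounded away
from zero. We conclude that
\begin{equation}
\chi=\Big(\sum_i\frac1{m_i\sigma_i}\Big)^{-1}+O(\chi_0^2).
\end{equation}
For equal masses this is the relation $\chi\simeq m\sigma/N_f$ that was
tested numerically in \cite{Schafer}.

The upper bound is also sharp in the opposite regime. Take
$\sigma_i(z_m)=0$ and let $\kappa\to0$ at fixed masses. To first order
$\chi$ and every $m_i\sigma_i$ equal the total density
$\bar n=\int dz\,n$, and $b_{ij}=\bar n/(m_im_j)$. Then
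$\chi_0=\bar n/N_f$ and $\chi_0B_2=N_f-1$, so the right-hand side of
equ.~(\ref{bounds}) is $\bar n$. A single inequality thus becomes an
equality both in the dilute gas and in the chiral limit, where the
topological charge is screened.

\section{Summary}
\label{sec_sum}

We have shown that the single-instanton two-point functions of QCD
currents, including the non-zero mode terms, are tree-level amplitudes of
a five-dimensional model. In the flavor-diagonal axial sector this is a
property of the Katz--Schwartz action itself, provided that the
background solves the full equation of motion. The other transverse
channels require the gauge kinetic function (\ref{def_h}). The same
function gives the correct $m^2$ term in the vector correlator and the
correct $m\langle\bar\psi\psi\rangle$ term in the left-right correlator.
Beyond first order the model resums the instanton terms in a way that
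respects euclidean positivity and the Leutwyler--Smilga relation.

The identity with QCD is limited to first order in the instanton density
and to leading order in the quark masses and $\alpha_s$. For transverse
currents it concerns two-point functions averaged over the instanton
position. We do not claim that higher orders in $\kappa$ reproduce the
interactions of instantons. The model has no independent gluon
condensate. Positivity in the scalar channels depends on the stability of
the background and on the potential at the wall, and was not considered.

It would be interesting to derive equ.~(\ref{def_h}) from a non-linear
five-dimensional action, and to see whether the identity extends to
tensor currents or to three-point functions. The function $h_+$ shifts
the vector meson spectrum, so a comparison with $\tau$ decay data will
require a new fit of the parameters, which we have not carried out.

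\appendix
\section{Current correlators in an instanton background}
\label{sec_app}

Here we derive equ.~(\ref{inst_res}). The coordinate space expressions
are known \cite{AG,NP}, and we rederive them to fix the normalization.
The new step is their identification with the integrals $\I_\nu$.

Place the instanton at the origin, and write $x=x_\mu e_\mu$ in terms of
$2\times2$ quaternion units, with conjugate $\bar x$. Let $r=x-y$ and
$k_x=1/(x^2+\rho^2)$. In regular gauge
$D_\mu=\partial_\mu+k_x(\bar xe_\mu-x_\mu)$, and the inverse of $-D^2$ is
\cite{BCCL}
\begin{equation}
\Delta(x,y)=\frac{u(x,y)}{4\pi^2r^2},\qquad
u(x,y)=\sqrt{k_xk_y}\,(\rho^2+\bar xy).
\end{equation}
The zero mode is $\psi_0=(\sqrt2\rho/\pi)\,k_x^{3/2}\zeta$, where $\zeta$
is a normalized color-spin singlet \cite{tHooft}. Let $P_+$ project on
its chirality, and $P_-=1-P_+$. The quark propagator is \cite{BCCL}
\begin{equation}
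S=\frac{\psi_0\psi_0^\dagger}{m}-\gamma\!\cdot\!D\,\Delta P_-
 -\Delta\,\gamma\!\cdot\!D\,P_++m\Delta P_-+\ldots
\end{equation}
The omitted terms do not contribute to the current correlator at order
$m^0$. The vector correlator is
$-\Tr[\gamma_\mu S_i(x,y)\gamma_\nu S_j(y,x)]$ minus its free value.
Inserting $\gamma_5$ at both vertices reverses the sign of the term that
contains the zero mode. Colors outside the $SU(2)$ subgroup drop out in
the subtraction. After integration over the instanton position every
rank-two tensor depends on $r$ alone and is symmetric, so we discard
antisymmetric terms.

The non-zero mode term is
\begin{equation}
\Pi^{nz}_{\mu\nu}=-8T_{\mu\nu}+4\delta_{\mu\nu}T_{\alpha\alpha},\qquad
T_{\alpha\beta}=\tr\big[D_\alpha\Delta(x,y)\,D_\beta\Delta(y,x)\big]
 -{\rm free},
\end{equation}
where each derivative acts on the first argument. Using
$\bar xe_\alpha+\bar e_\alpha x=2x_\alpha$ we find
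\begin{equation}
D_\alpha u=-\rho^2k_x\sqrt{k_xk_y}\;\bar e_\alpha r,\qquad
W\equiv\tr[u(x,y)u(y,x)]=2-2\rho^2r^2k_xk_y .
\end{equation}
Also $\tr[D_\alpha u(x,y)\,u(y,x)]=\frac12\partial^x_\alpha W$. Hence
\begin{align}
16\pi^4\,T_{\alpha\beta}
&=-\frac{2\rho^4k_x^2k_y^2}{r^4}\,(2r_\alpha r_\beta-\delta_{\alpha\beta}r^2)
 +\frac{r_\beta\partial^x_\alpha W-r_\alpha\partial^y_\beta W}{r^6}
 -\frac{4r_\alpha r_\beta(W-2)}{r^8}\nonumber\\
&=-\frac{2\rho^4k_x^2k_y^2}{r^4}\,(2r_\alpha r_\beta-\delta_{\alpha\beta}r^2)
 +\frac{4\rho^2k_xk_y}{r^4}\,(r_\beta x_\alpha k_x-r_\alpha y_\beta k_y).
\end{align}
The zero mode term is
\begin{equation}
\Pi^{zm}_{\mu\nu}=-2C\,\delta_{\mu\nu}\,
 \psi_0^\dagger(y)\Delta(y,x)\psi_0(x)
 =-C\,\delta_{\mu\nu}\,\frac{\rho^2k_x^2k_y^2\,(\rho^2+x\cdot y)}{\pi^4r^2}.
\end{equation}
These expressions agree with the symmetric parts of equs.~(2.8) and (2.9)
of Ref.~\cite{NP}.

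We now integrate over the instanton position at fixed $r$. Let
$E=\rho^2+\alpha(1-\alpha)r^2$, where $\alpha$ is a Feynman parameter,
and define $L_k=\int_0^1d\alpha\,\alpha(1-\alpha)E^{-k}$. Then
\begin{gather}
\int d^4x_0\,k_x^2k_y^2=\pi^2L_2,\qquad
\int d^4x_0\,k_x^2k_y=\frac{\pi^2}{2}\int_0^1\frac{d\alpha}{E},\nonumber\\
\int d^4x_0\,x_\mu k_x^2k_y=-\int d^4x_0\,y_\mu k_xk_y^2=\pi^2r_\mu L_1 .
\end{gather}
The components of $\Pi^{nz}$ perpendicular and parallel to $r$ are
$P=2\rho^2L_1/(\pi^2r^2)$ and $2(\rho^4L_2-\rho^2L_1)/(\pi^2r^2)$. Since
$r^2\,dL_1/dr^2=\rho^2L_2-L_1$, the parallel component equals
$d(r^2P)/dr^2$. In the zero mode term we use
$2(\rho^2+x\cdot y)=k_x^{-1}+k_y^{-1}-r^2$. The result is
\begin{equation}
\label{coord}
\Pi^{nz}_{\mu\nu}=\delta_{\mu\nu}P+\tfrac12r_\mu\partial_\nu P,\qquad
\Pi^{zm}_{\mu\nu}=-C\,\delta_{\mu\nu}\,\frac{\rho^4}{2\pi^2r^2}
 \int_0^1\frac{d\alpha}{E^2}.
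\end{equation}

To compare with equ.~(\ref{def_I}) we take the Mellin transform
$\Mel[f]=\int_0^\infty d\rho\,\rho^{2\lambda-3}f$ with
$0<{\rm Re}\,\lambda<1$. The integrals converge absolutely and give
locally integrable powers of $r$, so $\Mel$ commutes with the Fourier
transform. We find
\begin{equation}
\Mel[P]=\frac{B(\lambda+1,\lambda+1)}{\pi\sin\pi\lambda}\,r^{2\lambda-4},
\qquad
\Mel[\Pi^{zm}_{\mu\nu}]=-C\big(\lambda+\tfrac12\big)\delta_{\mu\nu}\,\Mel[P],
\end{equation}
where we used $\lambda B(\lambda,\lambda)=2(2\lambda+1)B(\lambda+1,\lambda+1)$.
The Fourier transform of $r^{2\lambda-4}$ is
$4^\lambda\pi^2Q^{-2\lambda}\Gamma(\lambda)/\Gamma(2-\lambda)$, so that of
$\Mel[P]$ is
\begin{equation}
G=\frac{4^\lambda\,\Gamma(\lambda)^2\,\Gamma(\lambda+1)^2}
 {(1-\lambda)\,\Gamma(2\lambda+2)}\;Q^{-2\lambda}.
\end{equation}
In momentum space $r_\mu\partial_\nu$ becomes
$-\delta_{\mu\nu}-p_\nu\,\partial/\partial p_\mu$, and therefore
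\begin{equation}
\label{mel_inst}
\Mel[\Pi^{nz}_{\mu\nu}]=\Big(\frac{\delta_{\mu\nu}}{2}
 +\lambda\,\frac{p_\mu p_\nu}{Q^2}\Big)G,\qquad
\Mel[\Pi^{zm}_{\mu\nu}]=-C\big(\lambda+\tfrac12\big)\,G\,\delta_{\mu\nu}.
\end{equation}
On the holographic side
$\Mel[\min(z,\rho)^2]=z^{2\lambda}/[2\lambda(1-\lambda)]$, and
\begin{equation}
\int_0^\infty dt\,t^{2\lambda+1}K_\nu^2(t)
 =\frac{2^{2\lambda-1}\,\Gamma(\lambda+1)^2\,\Gamma(\lambda+1+\nu)\,
 \Gamma(\lambda+1-\nu)}{\Gamma(2\lambda+2)}.
\end{equation}
This gives
\begin{equation}
\label{mel_hol}
\Mel[\I_0]=\frac{\lambda}{2}\,G,\qquad
\Mel[\I_1]=\frac{\lambda+1}{2}\,G .
\end{equation}
Equs.~(\ref{mel_inst}) and (\ref{mel_hol}) show that the two sides of
equ.~(\ref{inst_res}) have the same Mellin transform on a strip. By
uniqueness of the transform they are equal for all $\rho$ and all $Q>0$.

\end{document}
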